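# Fiduciary Bandits with Noisy Rewards: Optimal Regret, Complexity and Incentives

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fiduciary recommender must offer every agent a lottery that, given everything the recommender knows, is at least as good as a default arm. The existing theory assumes that one pull reveals an arm's value. We develop the theory for noisy rewards and arbitrary independent priors. After a small random perturbation of the baseline, the minimax regret is $\tilde\Theta(T^{2/3})$; without one it is linear. For two Gaussian arms the optimal regret is $\tilde\Theta(T^{2/5})$, yet every policy that does not know the horizon has linear regret. Optimal planning is NP-hard even without noise, but has a smoothed approximation scheme even with noise. Finally, incentive compatibility is free when the default is noiseless and can cost a constant per agent when it is noisy.

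## 1. Introduction

### The model

There are $K\ge2$ arms. Arm $0$ is the *default* and the others are *alternatives*. Arm $i$ gives i.i.d. rewards from an unknown distribution with mean $\theta_i$. These distributions are drawn independently from known priors.

To fix the scale, assume that $\mu_i=\mathbb E\theta_i\in[-1,1]$, and that both $\theta_i-\mu_i$ and the reward noise (given the reward distribution) are 1-sub-Gaussian. Any instance with rewards in $[-1,1]$ qualifies. An arm is *noiseless* if its rewards always equal $\theta_i$. Put $\theta^*=\max_i\theta_i$.

In round $t$ a policy chooses a lottery $p$ and pulls $J_t\sim p$. Let $m_i$ be the current posterior mean of $\theta_i$, and call $d_i=m_i-m_0$ its *margin*. The policy is **fiduciary** (ex-ante individually rational in [1]) if, after every history,
$$\sum_i p_i d_i\ge0 .$$
Private randomness is allowed, since the constraint survives averaging over it. With suprema over fiduciary policies, define
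$$V=\sup_{\pi,t}\mathbb E\,\theta_{J_t},\qquad R_T=TV-\sup_\pi\sum_{t\le T}\mathbb E\,\theta_{J_t}.$$
Thus $V$ is the optimal long-run welfare, which is the benchmark in [1], and $R_T$ is the optimal regret against it.

A policy is *Bayesian incentive compatible* (BIC) if $\mathbb E[(\theta_i-\theta_j)\mathbf 1\{J_t=i\}]\ge0$ for all $i,j,t$.

### Previous results

Bahar, Ben-Porat, Leyton-Brown and Tennenholtz [1] introduced the problem for noiseless arms with rewards in $\{0,\dots,H\}$. They compute an asymptotically optimal policy in time $O(2^KK^2H^2)$, show that its regret is bounded in $T$, and give a BIC version. They leave continuous and stochastic rewards open. Their follow-up papers [2, 3] reduce the running time to $O(K\log K)$ for stochastically ordered priors, still without noise. The general complexity was left open.

Noise has been handled under other constraints. BIC exploration [7, 8] may knowingly make an agent worse off than the default. Conservative and safe bandits [5, 11] explore by spending a slack below the baseline, which a fiduciary does not have. With no constraint, the optimal Bayesian regret for smooth priors is of order $\log^2T$ [6]. I know of no earlier regret bound for fiduciary bandits with noise.

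### New results

No sublinear bound holds uniformly over instances. Let the default pay $0$, let one arm pay $T^{-2}$, and let a third, noiseless arm equal $1$ with probability $1/3$ and $-1$ otherwise. Then $V\ge1/3$. But the third arm can be tried with probability at most $3T^{-2}$ per round, so $R_T\ge T/3-4$.

This example depends on a near-tie, so we use smoothed analysis [10] with one parameter. Let $V(h)$ and $R_T(h)$ refer to the instance in which a known switching cost $h\ge0$ is subtracted from every reward of every alternative. Throughout, $L=\log(2KT)$, and $C,c>0$ are absolute constants unless stated otherwise.

**Theorem 1 (optimal regret).**

(a) For every instance, $h\in[0,1]$ and $\delta\in(0,1]$,
$$R_T(h)\le T[V(h)-V(h+\delta)]+2T\delta+CKL^{3/2}\delta^{-2}.$$

(b) For every instance and $\rho\in(0,1]$,
$$\frac1\rho\int_0^\rho R_T(h)\,dh\le CK^{1/3}(T/\rho)^{2/3}L .$$
For each fixed instance, $R_T(h)=O(T^{2/3}\log T)$ for almost every $h\in[0,1]$. This also holds at $h=0$ if the default has a Gaussian prior, Gaussian noise and the strictly largest prior mean.

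(c) There is $\rho_0>0$ such that, for all $\rho\le\rho_0$ and $T\ge\rho^{-2}$, some four-arm instance satisfies
$$\frac1\rho\int_0^\rho R_T(h)\,dh\ge c\,(T/\rho)^{2/3}.$$
In this instance only the default is noisy.

**Theorem 2 (two Gaussian arms).** Take two arms with nondegenerate Gaussian priors, $\mu_0>\mu_1$, and standard Gaussian noise. With constants depending on the priors, for $T\ge2$,
$$cT^{2/5}\le R_T\le CT^{2/5}\log^2T .$$
Every single fiduciary policy satisfies $\limsup_T\frac1T\sum_{t\le T}\mathbb E\theta_{J_t}<V$. Hence asymptotic optimality requires knowing the horizon.

With two arms, the ex-ante and ex-post constraints of [1] coincide, so Theorem 2 covers both.

**Theorem 3 (complexity).** Consider instances $I$ whose priors are explicit finite mixtures of finitely supported distributions on $[-1,1]$, with rational data.

(a) For rational $h,\delta$ as in Theorem 1, one can compute in time $|I|^{\mathrm{poly}(1/\delta)}$ a fiduciary policy with average welfare at least $V(h+\delta)-C\delta$, for any given horizon $T\ge(2K/\delta)^C$. The gap between this guarantee and $V(h)$ averages $O(\delta/\rho)$ over $h\in[0,\rho]$.

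(b) Unless P = NP, $V$ cannot be approximated within $\varepsilon$ in time $\mathrm{poly}(|I|,1/\varepsilon)$, even if all arms are noiseless. The hardness persists for all $h$ in an interval of inverse-polynomial length.

**Theorem 4 (incentives).** Suppose rewards lie in $[-1,1]$, the default has the strictly largest prior mean, and $\Pr(\theta_j<\mu_i)>0$ for all $i\ne j$. The last is the usual non-dominance condition [1, 8].

(a) If the default is noiseless, fiduciary BIC policies attain long-run welfare arbitrarily close to $V$, however noisy the alternatives are.

(b) For some such instance with three Bernoulli arms, every fiduciary BIC policy gives every agent at most $V-1/360$.

## 2. Preliminaries

Draw each arm's rewards in advance on an infinite *tape*. Let $m_i(k)$ be the posterior mean after $k$ entries. We use three standard facts.

**Greedy play.** Pulling an arm of largest posterior mean is fiduciary, and $\max_i m_i$ is a submartingale. So switching to greedy at a stopping time gives every later agent at least the current $\max_i m_i$ in conditional expectation. In particular $0\le R_T=o(T)$.

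**Staying high.** Suppose a bounded martingale is at most $B$ and starts at or above $2b>0$. By optional stopping, it stays above $b$ forever with probability at least $b/B$.

**Concentration** (compare the Bayesian Chernoff bound in [8]). The error of the sample mean of $k$ rewards is sub-Gaussian with variance proxy $1/k$. By Jensen's inequality, so is its conditional expectation given those rewards. Subtracting the two gives
$$\Pr(|m_i(k)-\theta_i|>u)\le2e^{-ku^2/8}.\tag{1}$$

Let $r(k)=C_0\sqrt{L/(k+1)}$ with $C_0$ large. Call the tapes *good* if
$$|m_i(k)-\theta_i|\le r(\min(k,T))\quad\text{for all }i\text{ and all }k\ge0.$$
By (1), the prior tail bound and a union bound, this fails with probability at most $(2KT)^{-10}$. Also $\mathbb E\max_i\theta_i^2\le CL$. By Cauchy–Schwarz, bad tapes contribute $O(1/T)$ per round to the expectations below.

## 3. The upper bound

A near-optimal policy for $V$ may take arbitrarily long. We simulate such a policy, but stop really pulling an arm once it is well estimated, and feed the policy invented rewards instead. The obstacle is that a well-estimated arm may still be needed to subsidize others. When that happens, however, it can subsidize all the remaining exploration. (Posterior-sampled fake data is used for a different purpose in [9].)

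Absorb $h$ into the instance. Let $n$ be least with $r(n)\le\delta/32$, so $n\le CL/\delta^2$. We may assume $n\le T$, since otherwise part (a) follows from $R_T\le CT\sqrt L$.

### Finishing the exploration

At a stopping time, call an alternative a *sponsor* if its posterior mean stays at least $\delta/8$ above the current $m_0$ along the whole rest of its tape. The next lemma extends the two-arm lotteries of [1].

**Lemma 5.** From any stopping time there is a fiduciary procedure of expected length at most $CKL/\delta^2$ with the following property. If the tapes are good and a sponsor exists, it ends with $\max_i m_i\ge\theta^*-\delta/32$.

*Proof.* Call an alternative $i$ with $k$ pulls *unfinished* if $k<n$ and $d_i\ge-r(k)$. While some $i$ is unfinished and some $j$ has $d_j\ge\delta/8$, take the least such $i$ and do the following.

- If $d_i\ge0$, pull $i$.
- Otherwise pull $i$ with probability $d_j/(d_j-d_i)$, and $j$ with the remaining probability.

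When this loop ends, pull the default until it has at least $n$ samples.

All these lotteries are fiduciary. The expected length is at most
$$n+K\sum_{k<n}\bigl(1+8r(k)/\delta\bigr)\le CKL/\delta^2 .$$

The value $m_0$ is constant during the loop. If $j$ is a sponsor, the loop therefore ends only when no arm is unfinished. On good tapes, an arm $i$ left with fewer than $n$ samples has $\theta_i<m_0<\theta_j$. So a best arm ends with at least $n$ samples. ∎

### Proof of Theorem 1(a)

Choose a fiduciary policy $\pi$ for switching cost $\delta$, and a round $t_0$ in which it earns at least $V(\delta)-\delta$.

Build a *shadow* tape for each arm as follows. Keep the first $n$ real entries. Draw a fresh reward distribution, with mean $\theta_i'$, from the posterior given those entries, and continue the tape with samples from it.

The shadow means and tapes have the same joint law as the real ones. Shadow rewards are generated from real observations and independent coins, so they do not change the real posteriors.

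Let $m_i'$ denote the shadow posterior means. Let $J$ be the arm that $\pi$ pulls in round $t_0$ on the shadow tapes. Then $\mathbb E\theta_J'\ge V(\delta)-\delta$, and each lottery of $\pi$ satisfies
$$\sum_{i\ne0}p_i(m_i'-m_0'-\delta)\ge0.\tag{2}$$

**The simulation.** Call an arm *full* once it has $n$ real pulls. At each step of $\pi$, first decide privately whether its lottery lands on a full arm.

- If it does, complete the step using the shadow tape. No real round passes.
- Otherwise play a real round, using the lottery $q$ obtained by conditioning $p$ on the non-full arms.

Stop with *success* as soon as a full alternative has real margin at least $\delta/2$. *Abort* if $|m_i'-m_i|>\delta/16$ for some $i$. Otherwise the simulation *completes* after $t_0$ steps. In every case it uses at most $Kn$ real rounds. Afterwards run Lemma 5, and then play greedily.

**The policy is fiduciary.** While the simulation runs, $|(m_i'-m_0')-d_i|\le\delta/8$. Every full alternative has $d_i<\delta/2$, so its term in (2) is nonpositive. Dropping these terms gives
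$$\sum_{i\ne0}q_i(d_i-7\delta/8)\ge0.\tag{3}$$

**Welfare.** Suppose both sets of tapes are good. Then there is no abort. Moreover $|\theta_i-\theta_i'|\le\delta/16$ for all $i$, because both numbers are within $r(n)$ of $m_i(n)$.

Let $\tau$ be the time at which greedy play begins. On success, the full alternative is a sponsor, since its posterior mean moves by at most $\delta/16$ from then on. Lemma 5 then gives $\max_i m_i\ge\theta'_J-\delta/8$ at time $\tau$.

On completion, the policy knows $J$, so $\max_i m_i$ is at least the conditional expectation of $\theta_J$. Combining the two cases, at time $\tau$,
$$\mathbb E\max_i m_i\ge\mathbb E\theta_J'-\delta/8-C/T\ge V(\delta)-2\delta-C/T.$$

Each of the rounds $\tau+1,\dots,\tau+T$ earns at least this much. Replacing them by the rounds $1,\dots,T$ costs at most $C\sqrt L\,\mathbb E\tau+C\le CKL^{3/2}\delta^{-2}$. ∎

### Proof of Theorem 1(b)

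A policy that is fiduciary at one switching cost can be used at any smaller cost, where it earns at least as much. So $V(h)$ is nonincreasing, with values in $[\mu_0,\mathbb E\theta^*]$. Therefore
$$\frac1\rho\int_0^\rho[V(h)-V(h+\delta)]\,dh\le\frac\delta\rho(\mathbb E\theta^*-\mu_0)\le\frac{C\delta\sqrt L}{\rho}.\tag{4}$$
Take $\delta=(KL\rho/T)^{1/3}$ in part (a). If this exceeds $1$, the claimed bound is trivial.

A monotone function is differentiable almost everywhere. At a point of differentiability, $V(h)-V(h+\delta)=O(\delta)$, and we take $\delta=T^{-1/3}\sqrt L$.

For a Gaussian default it remains to show $V(0)-V(\delta)=O(\delta)$. The sequence $m_0(k)$ has independent Gaussian increments, and it determines the default's tape and $\theta_0$. Any fiduciary policy for cost $0$ pulls the default first. Feed it $m_0(k)+\delta$ in place of $m_0(k)$ for all $k\ge1$. The resulting policy is fiduciary at cost $\delta$, and it earns exactly $\delta$ less than the simulated reward.

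Only the first increment has changed in law. The likelihood ratio $\Lambda$ therefore satisfies $\mathbb E(\Lambda-1)^2=O(\delta^2)$. By Cauchy–Schwarz, the simulated reward changes by $O(\delta)$. ∎

## 4. The lower bound: Theorem 1(c)

The policy will have to decide which of two arms to try first. The right choice depends on the default's value at precision $\delta$ and is worth about $\delta/\rho$ per agent. Reaching that precision takes about $\delta^{-2}$ rounds.

### The instance

Assume $\rho\le1/10$, and put
$$N=\lceil2(T\rho^2)^{1/3}\rceil,\qquad\delta=\frac{\rho}{4N},\qquad w=\frac{1}{4N}=\frac\delta\rho.$$
We add $h$ to the default instead of subtracting it from the alternatives, which does not affect regret. The default pays $h\pm1$, and its mean is $h-\delta$ or $h+\delta$ with equal probability. There are three noiseless alternatives.

- Arm $S$ equals $1$ with probability $3/4$, and $-1$ otherwise.
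- Arms $A$ and $B$ each equal $1$ with probability $1/8$ and $-1$ with probability $5/8$. With the remaining probability $1/4$, arm $A$ is uniform on $\{2\delta,6\delta,\dots,(4N-2)\delta\}$. For $B$, add an independent fair $\pm2\delta$ to such a uniform value.

Both $A$ and $B$ have prior mean $\mu=-1/2+\rho/8$.

Fix a grid point $a$ of arm $A$, and fix $h\in[a+\delta/2,a+\delta)$. Such $h$ fill one eighth of $[0,\rho]$. The default's posterior mean $x$ always lies in $[h-\delta,h+\delta]\subset(0,\rho)$, and $a$ is the only possible value of an alternative in that interval.

While $S$ is unpulled and is the only arm with positive margin, the share of unpulled $A,B$ among the newly pulled alternatives in any lottery is at most
$$\frac{1/2-x}{1/2-\mu}\le\beta:=\frac{1/2-h+\delta}{1/2-\mu}\in\left[\tfrac13,\tfrac23\right].\tag{5}$$

Define $F=\Pr(\theta_A<a)$, so that $\Pr(\theta_B<a)=F+w/2$. Also define
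$$g=\min_{j\in\{A,B\}}\mathbb E(\theta_j-h-\delta)^+,\qquad g_0=\mathbb E(\max(\theta_A,\theta_B)-h-\delta)^+,$$
$$b_0=(1-\beta)g_0/4,\qquad b_1=\beta(1-\beta)g/4.$$
Then $1/10\le g\le g_0\le1/2$, and so $c\le b_1\le 1$.

The *loss* of round $t$ is $\mathbb E[\theta^*-\theta_{J_t}]$. Put $\ell^*=\mathbb E\theta^*-V$. The regret of a policy is its total loss minus $T\ell^*$.

### A patient policy

Pull the default many times, and then stop pulling it during exploration. Order the arms as $A,B$ if $x<a$, and as $B,A$ otherwise. Mix each in turn with $S$ at the largest allowed probability, until $S$ is drawn. Pull $S$ at the end if it is still unpulled. If any revealed value exceeds $x$, use it to reveal all the alternatives. Finally, play the best known arm.

As the number of initial pulls grows, $x\to\theta_0$. In the limit, loss arises only if $S=-1$ and one of the following occurs:

- $S$ is drawn first.
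- $S$ is drawn second, and the first arm was below $\theta_0$.

The first arm is below $\theta_0$ with probability $F$ if $\theta_0=h-\delta$, and $F+w/2$ if $\theta_0=h+\delta$. Hence
$$\ell^*\le b_0+b_1(F+w/4)+C\delta.\tag{6}$$

### A potential for arbitrary policies

Let $\psi(x)=(x-a)^+/(h+\delta-a)$. Let $\psi_y$ be $1$, $\psi$ or $0$ according as $y<a$, $y=a$ or $y>a$. Let $s$ be $0$, $1$ or $(1-\beta)/4$ according as $S$ is known to be $1$, known to be $-1$, or unpulled. Once some alternative has been pulled, set
$$\lambda=\begin{cases}s\,g_0&\text{if neither }A\text{ nor }B\text{ has been pulled},\\ s\,g\,\psi_y(x)&\text{if exactly one has, with value }y,\\0&\text{if both have.}\end{cases}$$

*The process $\lambda$ is a submartingale.* We may assume $\lambda>0$, so no revealed alternative has positive margin. Pulling a revealed alternative changes nothing. Pulling the default cannot decrease $\mathbb E\lambda$, because $\psi_y$ is convex. If $S$ is known to be $-1$, no new alternative can be pulled. If $S$ is unpulled, then by (5) a newly pulled alternative is $S$ with probability at least $1-\beta$. In that case $s$ becomes $1$ with probability $1/4$. This proves the claim.

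*The conditional loss of the next round is at least $\lambda$.* Again assume $\lambda>0$. If $S$ is known to be $-1$, every posterior mean is at most $x$. The loss is then at least $g$, and at least $g_0$ if both $A$ and $B$ are unpulled. If $S$ is unpulled, every posterior mean is at most $1/2$ while $\mathbb E\theta^*\ge3/4$. The loss is then at least $1/4\ge\lambda$. This last bound also holds before any alternative is pulled.

Suppose the first alternative is pulled when the default's mean is $x$. By (5), the expected value of $\lambda$ just afterwards is at least
$$\varphi(x)=b_0+b_1\bigl(F+w\min(\psi(x),\tfrac12)\bigr).$$
Note that $\varphi\le g_0/4\le1/8$.

Let $\sigma$ be the number of initial default pulls, capped at $T$. We have shown that the total loss is at least $T\,\mathbb E\varphi(x_\sigma)+\mathbb E\sigma/8$.

Each default reward changes the posterior log-odds by at most $4\delta$, and hence changes $x$ by at most $2\delta^2$. So $\mathbb E(x_\sigma-h)^2\le4\delta^4\mathbb E\sigma$. Since $\psi(h)\ge1/3$ and $\psi$ is $\delta^{-1}$-Lipschitz, the total loss is at least
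$$T\bigl(b_0+b_1(F+w/3)\bigr)-2b_1Tw\delta\sqrt{\mathbb E\sigma}+\mathbb E\sigma/8.$$
Minimizing over $\mathbb E\sigma$ and using (6) gives
$$R_T(h)\ge b_1Tw/12-8(b_1Tw\delta)^2-C\rho Tw.$$
Our choice of $N$ gives $Tw\delta^2\le1/512$ and $Tw\ge(T/\rho)^{2/3}/12$. For small $\rho_0$ it follows that $R_T(h)\ge c(T/\rho)^{2/3}$ on one eighth of $[0,\rho]$. Elsewhere $R_T(h)\ge0$. ∎

To make the default the a priori best arm, as in [1], let it be the constant $9/10$ with probability $3/4$. Its first reward reveals whether this case holds, and in this case no alternative can ever be pulled. The bound changes by a factor of four.

## 5. Two Gaussian arms: Theorem 2

Constants in this section, including $C_0$, depend on the priors. Write $x_k=m_0(k)$, $y_l=m_1(l)$ and $\Delta=\theta_1-\theta_0$. In *state* $(k,l)$ the two arms have $k$ and $l$ pulls. A policy is fiduciary exactly when it pulls arm 1 only if $y_l\ge x_k$.

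### The benchmark

Put $l_{-1}=0$ and $l_k=\min\{l\ge l_{k-1}:y_l<x_k\}$, allowing the value $\infty$. Let $l^*=\lim_k l_k$. Thus $l^*$ is the total number of pulls of arm 1 under greedy play. By induction, a fiduciary policy with $k$ default pulls has pulled arm 1 at most $l_k$ times.

Reveal the whole default tape and the policy's coins in advance. Then $l^*$ is a stopping time for the tape of arm 1, and every $J_t$ is determined by that time. Hence $\mathbb E\theta_{J_t}=\mathbb Ez_{J_t}$, where $z_0=\theta_0$, $z_1=y_{l^*}$ and $y_\infty=\theta_1$.

If $l^*<\infty$, then $x_k>z_1$ for all large $k$, so $z_0\ge z_1$. Therefore
$$V\le\bar V:=\mathbb E\max(z_0,z_1)=\mathbb E[\theta_0+\Delta^+\mathbf 1\{l^*=\infty\}].\tag{7}$$
We prove the upper bound against $\bar V$, which also shows that $V=\bar V$.

### A random-walk estimate

We use Harris's inequality: increasing functions of independent random variables are nonnegatively correlated.

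**Lemma 6.** Let $X$ be a random walk from $z>0$ with $\mathcal N(u,1)$ steps, where $u\ge0$. It stays positive forever with probability at least $1-e^{-2uz}$. It stays positive for $N\ge1$ steps with probability at most $C(1+z)(u+N^{-1/2})$.

*Proof.* With $f(v)=1-e^{-2uv}$, the process $f(X_i)$ is a martingale. Optional stopping gives the first claim.

For the second, by monotonicity we may assume $N^{-1/2}\le u\le1$. The undershoot below zero is stochastically dominated by $|\mathcal N(0,1)|$. So optional stopping gives $\mathbb E[f(X_N)^+;\text{survival}]\le2uz+Cu$. By Harris's inequality, the left side is at least $\Pr(\text{survival})\,\mathbb Ef(X_N)^+$. Finally $\mathbb Ef(X_N)^+\ge c$, since $X_N\ge\sqrt N$ with probability at least $1/2$. ∎

Let $\kappa$ be the default's prior precision. Given $\theta_0$, the sequence $(\kappa+i)(x_i-\theta_0+b)$ is a walk with $\mathcal N(b,1)$ steps. Suppose $|\theta_0-\mu_0|\le r(0)$ and $0\le b\le Cr(Q)$. The walk's positive part at time $Q$ then has mean at most $C\sqrt{L(Q+1)}$. Lemma 6 gives
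$$\Pr(x_i>\theta_0-b\text{ for all }Q\le i\le k\mid\theta_0)\le C\sqrt{L(Q+1)}\,\bigl(b+r(k)\bigr).\tag{8}$$
If $k<2Q$ or $k=0$, this bound is trivial.

### Upper bound

Let $n=\lceil T^{2/5}\rceil$. In state $(k,l)$:

- If $y_l<x_k$, pull the default. Call this pull *forced*.
- Otherwise, if $l\ge n(k+1)$ and $y_l\le x_k+2r(k)$, pull the default. Call this pull *voluntary*.
- Otherwise pull arm 1.

By (7), it suffices to charge $|\Delta|$ for each pull of arm 1 when $\Delta<0$, and $\Delta$ for each default pull when $\Delta>0$ and $l^*=\infty$. We work on good tapes and consider four kinds of pull.

*Arm 1, with $\Delta<0$.* Here $|\Delta|\le r(k)+r(l)$. Also $l<n(k+1)$, since otherwise $y_l>x_k+2r(k)$ would imply $\Delta>0$. Together these give $l+1\le CnL/\Delta^2$. As $\Delta$ has bounded density, the charge is at most
$$\mathbb E\min(T|\Delta|,\,CnL/|\Delta|)\le CnL^2.$$

*Voluntary pulls.* These require $\Delta\le4r(k)$. There are at most $CL/\Delta^2$ of them, and they cost $CL^2$.

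*Forced pulls after a voluntary one.* Consider a forced pull at default count $k$. Let $j<k$ be the count at the last voluntary pull. Let $Q$ be the power of two with $Q/2<j+1\le Q$, and put $b_Q=r(nQ/2)$.

All default pulls at counts $i\in(j,k]$ were forced, so $x_i>\theta_1-b_Q$ for these $i$. Hence the event in (8) holds with $b=b_Q$, and $0<\Delta\le b_Q+r(k)$. Since $\theta_1$ has bounded density and is independent of the default, the total charge is at most
$$C\sum_{Q\le2T}\ \sum_{Q/2\le k\le T}\sqrt{LQ}\,\bigl(b_Q+r(k)\bigr)^3\le CL^2\bigl(Tn^{-3/2}+L\bigr),$$
where $Q$ ranges over powers of two.

*Forced pulls before any voluntary one.* The policy has been greedy so far, so the state is $(k,l)$ with $l=l_k$. The levels $y_{l_i}$ are nonincreasing in $i$, so $x_i>y_l$ for all $i\le k$. Since $l^*=\infty$, some later $x_i$ is at most $y_l$. Thus $|y_l-\theta_0|\le r(k)$, and the event in (8) holds with $Q=0$ and $b=r(k)$. Its conditional probability is at most $CL(k+1)^{-1/2}$.

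In addition, one of the following holds, according as $l\le(k+1)^{1/4}$ or not:

- $\theta_0$ is within $r(k)$ of some $y_i$ with $i\le(k+1)^{1/4}$, and $0<\Delta\le C\sqrt L$.
- $0<\Delta\le C\sqrt L\,(k+1)^{-1/8}$.

The integral of $\Delta$ over each event is at most $CL(k+1)^{-1/4}$. Given $\theta_0$, both events are independent of the default tape. The total charge is at most $CL^2\sum_{k\le T}(k+1)^{-3/4}\le CL^2T^{1/4}$.

Adding the four charges gives $CT^{2/5}\log^2T$.

### Lower bound

Since $V=\bar V$, the regret of any policy is at least
$$\mathbb E\Bigl[\mathbf 1\{l^*=\infty\}\sum_{t\le T}(\theta^*-\theta_{J_t})\Bigr].$$
The first pull must be the default. Let $N\le\infty$ be the number of pulls of arm 1 before the second default pull. Define
$$G_l=\{x_1\in[\mu_1-3,\mu_1-2],\ \ |y_i-\mu_1|\le1\text{ for all }i\le l\}.$$
The process $y$ is a Brownian motion sampled within a bounded time interval, so $\Pr(G_\infty)>0$.

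Put $l=\min(N,\lfloor T/2\rfloor)$. Condition on the history in state $(1,l)$, including the choice of the next arm but not its reward. Suppose $G_l$ holds.

*Waiting is costly.* With probability at least $c$, the process $y$ stays within $1$ of $y_l$ forever and $\theta_0\ge\mu_1+3$. Then $l^*=\infty$, and each of the $l$ pulls of arm 1 lost at least $1$.

*Returning to the default is risky.* Suppose $l=N<\lfloor T/2\rfloor$. Let $s\asymp(l+1)^{-1/2}$ be the posterior standard deviation of $\theta_1$. Consider three events.

1. We have $y_i\ge y_l-1$ for all $i\ge l$, and $\theta_1\ge y_l+3s$. By Harris's inequality this has probability at least $c$. It implies $l^*=\infty$.
2. We have $\theta_0\in[y_l+s,y_l+2s]$. This has probability at least $cs$, independently of the first event.
3. We have $x_k>y_l$ for all $k\ge2$. Given the first two events, the walk $(\kappa+k)(x_k-y_l)$ has drift at least $s$. It exceeds $1$ at $k=2$ with probability at least $c$. By Lemma 6, this event has conditional probability at least $cs$.

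If all three occur, the policy can never pull arm 1 again. It then loses at least $s$ in each of at least $T/2$ rounds.

Combining the two cases, the regret is at least
$$c\,\mathbb E\Bigl[\mathbf 1_{G_\infty}\Bigl(\min(N,\lfloor T/2\rfloor)+\frac{T\,\mathbf 1\{N<\lfloor T/2\rfloor\}}{(N+1)^{3/2}}\Bigr)\Bigr].$$
The inner expression is at least $cT^{2/5}$ for every $N$. After division by $T$, it has a strictly positive limit for every fixed $N\le\infty$. Fatou's lemma now gives linear regret for every fixed policy. ∎

## 6. Computation: Theorem 3

### (a) The approximation scheme

We show that the necessary planning depth does not depend on $K$. All margins are at most $2$. Put $P=\lceil\delta^{-2}\rceil$. Call a history *secure* if either

- at least $P$ alternatives have margin at least $\delta/4$, or
- some alternative has margin at least $\delta/2$ and posterior variance at most $\delta^3$.

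At a secure history a sponsor exists with probability at least $1-C\delta$. In the first case, each of the $P$ arms is independently a sponsor with probability at least $\delta/16$. In the second case, use Doob's maximal inequality.

Define $\Psi=\mathbb E[\theta^*\mid\text{history}]$ at secure histories, and $\Psi=\max_i m_i$ elsewhere. Both are computable in polynomial time.

**The algorithm.** Find a fiduciary policy and a stopping time at most $D=\lceil\delta^{-13}\rceil$ that maximize $\mathbb E\Psi$. Use backward induction on the $|I|^{O(D)}$ histories, solving one linear program at each. Run this policy, then Lemma 5, then greedy.

For $T\ge(2K/\delta)^C$, the average welfare is at least $\mathbb E\Psi-C\delta$. It therefore suffices to exhibit a plan of depth $D$ with $\mathbb E\Psi\ge V(h+\delta)-C\delta$.

Take the simulation of Section 3 with $n_1=\lceil\delta^{-4}\rceil$ in place of $n$. Stop it also at the first secure history.

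**Its length.** Call a pull *rich* if it is of an alternative with margin at least $\delta/2$. By (3), each real round is a rich pull or a default pull with probability at least $\delta/8$.

The default pulls divide time into at most $n_1+1$ epochs, in each of which $m_0$ is fixed. Consider an arm's first rich pull in an epoch. With probability at least $\delta/8$, its posterior mean stays above this $m_0$ by $\delta/4$ forever. At most $P$ arms can do so before the history is secure. So the expected number of arms with a rich pull in the epoch is at most $8P/\delta$.

Each arm is pulled at most $n_1$ times. The expected number of real rounds is thus at most
$$\frac8\delta\Bigl(n_1+(n_1+1)\,n_1\,\frac{8P}\delta\Bigr)\le C\delta^{-12}.$$
By Markov's inequality, truncating at depth $D$ matters with probability at most $C\delta$.

**Its value.** Call arm $i$ *atypical* if any of the following holds:

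- $|\theta_i-\theta_i'|>\delta/16$;
- $|m_i'(k)-m_i(n_1)|>\delta/16$ for some $k\ge n_1$;
- its posterior variance after $n_1$ samples exceeds $\delta^3$.

By (1), this has probability at most $Ce^{-c/\delta}$. For the variance, apply Jensen's inequality to $\mathbb E\exp(cn_1(m_i(n_1)-\theta_i)^2)\le2$.

Whether an arm is ever pulled is independent of its own tapes. So some pulled arm is atypical with probability at most $C\delta^{-12}e^{-c/\delta}\le C\delta$. Outside this event and truncation, the simulation either completes or stops at a secure history.

On completion, $J$ is a known arm that has been pulled. The integral of $\Psi$ over this case is at least that of $\theta'_J$, minus $C\delta$.

At a secure stop, put $\theta''_i=\theta_i'$ for full arms and $\theta_i''=\theta_i$ for the others. Given everything seen so far, $\theta''$ and $\theta'$ have the same law. Also $\theta^*\ge\max_i\theta''_i-\delta/16$ unless a pulled arm is atypical. So the integral of $\Psi$ over this case is at least that of $\max_i\theta_i'\ge\theta_J'$, minus $C\delta$.

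Hence $\mathbb E\Psi\ge\mathbb E\theta_J'-C\delta\ge V(h+\delta)-C\delta$. The averaged claim follows from the first inequality in (4). ∎

### (b) Hardness

In Min Sum Vertex Cover, one orders the $n$ vertices of a graph $(W,E)$ to minimize $\sum_{k=0}^{n-1}e(U_k)$. Here $U_k$ is the set of vertices after the first $k$, and $e(U)$ counts the edges inside $U$. This problem is NP-hard [4].

Put $H=3|E|+1$, $\zeta=(nH)^{-3}$ and $p=\zeta^2$. Give each edge its own block of three consecutive coordinates in $\{2,\dots,H\}$. Define vectors $z_v\in\mathbb Z^H$ by placing $(1,-2,1)$ on that block for one endpoint of the edge, and $(-1,2,-1)$ for the other. All remaining entries are zero. Set
$$g_v(j)=1-\frac{j-1}H+\frac{z_v(j)}{4H},\qquad1\le j\le H.$$
Each $g_v$ is positive and decreasing, with $g_v(1)=1$. Each $z_v$ is orthogonal to affine functions of $j$. So $\sum_jg_v(j)$ does not depend on $v$, and for $u\ne v$,
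$$\langle g_u,g_v\rangle=\text{constant}-\frac{3}{8H^2}\mathbf 1\{uv\in E\}.$$

Let the default be the constant $h\in[0,\zeta]$, and include the arm $S$ from Section 4. For each vertex $v$, add a noiseless arm that equals $-\zeta$ with probability $1-p$. Otherwise it takes values in $\{1/H,\dots,1\}$, with $\Pr(\theta_v\ge j/H)=p\,g_v(j)$.

The vertex arms have a common mean $\mu\in[-\zeta,-\zeta/2]$. Their largest allowed share in a lottery with $S$ is $\beta=(1/2-h)/(1/2-\mu)$, and $\zeta/2\le1-\beta\le4\zeta$.

By inclusion–exclusion,
$$\Gamma(U):=\mathbb E\Bigl(\max_{v\in U}\theta_v-h\Bigr)^+=c_{|U|}+\eta\,e(U)+O(n^3p^3),\qquad\eta=\frac{3p^2}{8H^3},$$
where $c_{|U|}$ is explicit and depends on $U$ only through its size.

Let $\ell(U)$ be the optimal long-run loss when $S$ and the arms in $U$ are unpulled, and every other vertex arm has shown $-\zeta$. Revealing any positive value lets the policy explore everything, giving zero loss. Revealing $S=-1$ ends exploration, with loss $\Gamma(U)$.

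Since $\ell(U\setminus v)\le\Gamma(U\setminus v)/4\le\Gamma(U)/4$, it is optimal to give the whole share $\beta$ to a single vertex. Thus $\ell(\emptyset)=0$ and
$$\ell(U)=\tfrac14(1-\beta)\Gamma(U)+\beta(1-p)\min_{v\in U}\ell(U\setminus v).$$
Unroll this recursion and use $(\beta(1-p))^k=1-O(n\zeta)$. For an explicit number $c_*$,
$$\frac{4\ell(W)}{1-\beta}=c_*+\eta\Bigl(\min_{\text{orders}}\sum_ke(U_k)+O(n^2|E|\zeta+n^4H^3p)\Bigr).$$
The error term tends to zero as $n\to\infty$. Moreover $V=\mathbb E\theta^*-\ell(W)$, and $\mathbb E\theta^*$ is computable in polynomial time. So $V$, known to the inverse-polynomial accuracy $\zeta\eta/100$, determines the optimal cover cost. ∎

## 7. Incentives: Theorem 4

### (a) A noiseless default

We first show that greedy play with uniform tie-breaking has strict incentives. That is, there are $\gamma>0$ and $t_1$ such that
$$\mathbb E[(\theta_i-\theta_j)\mathbf 1\{J_t=i\}]\ge\gamma\qquad(i\ne j,\ t\ge t_1).\tag{9}$$

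Fix $i$, and let $k_j$ be the first count at which $m_j(k)<\mu_i$. By non-dominance, there are $b>0$ and $k_0$ such that, with positive probability, $k_j\le k_0$ and $m_j(k_j)<\mu_i-2b$ for all $j\ne i$. Independently, $m_i(k)>\mu_i-b$ for all $k$ with positive probability. With positive probability, ties also go against $i$ until each $j$ has $k_j$ pulls.

On these events, greedy plays $i$ in every round after $Kk_0$, with $m_i-m_j\ge b$. On all other paths, $(m_i-m_j)\mathbf 1\{J_t=i\}\ge0$. This proves (9).

We now hide exploration in blocks, as in [7]. Choose a fiduciary $\pi$ that earns at least $V-\varepsilon$ in some round $t_0$. With probability $\varepsilon$, play greedily throughout. Otherwise:

1. Play the default for $t_1$ rounds.
2. Run $t_0$ blocks of $B=\lceil2/(\varepsilon\gamma)\rceil$ rounds. In one uniformly random round of each block, execute the next step of $\pi$. In the other rounds, play the default.
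3. Play greedily.

The first step of $\pi$ is a default pull, which reveals $\theta_0$. So the extra default pulls change none of its later posteriors, and the new policy is fiduciary.

Greedy rounds satisfy the BIC inequalities. So do default rounds scheduled independently of the data, because $\mu_0$ is largest. In a block round, the steps of $\pi$ contribute at least $-2/B$ to each inequality, and by (9) the greedy branch contributes at least $\varepsilon\gamma$. So the policy is BIC. Every agent after the blocks receives at least $V-3\varepsilon$. ∎

### (b) A noisy default

Use Bernoulli rewards. Let $\theta_0$ be uniform on $\{0,1/2\}$. Let $\theta_1,\theta_2\in\{0,1\}$ have means $1/5$ and $1/8$. The hypotheses of the theorem hold.

The default's posterior mean is $1/4$ initially, $1/6$ after one zero, and $1/10$ after two zeros. After any reward of one, it is $1/2$ forever.

Every fiduciary policy pulls the default first. If that reward is one, it can never pull another arm. Let $\ell_0$ be the per-round loss contributed by this event. Let $\mathcal E$ be the event that the default's tape begins $0,1$, and that $\theta_1=0$ and $\theta_2=1$. It has probability $1/80$.

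A BIC policy cannot recommend arm 2 in round two. That recommendation is independent of $\theta_1$ and $\theta_2$, and $\mu_1>\mu_2$.

On $\mathcal E$, therefore, round two either raises the default's mean to $1/2$ or reveals $\theta_1=0$. In the second case the default is forced next, and its mean again becomes $1/2$. In both cases arm 2 is never pulled. So every round has loss at least $\ell_0+1/160$.

Without BIC, after a first reward of zero, draw arm 2 with probability $4/9$ and arm 1 otherwise. This lottery has mean exactly $1/6$, so it is fiduciary. Continue as follows.

- If arm 2 is drawn, pull arm 1 next.
- If arm 1 is drawn and equals zero, pull the default. If that gives a second zero, pull arm 2.

From then on, play an alternative known to equal one if there is one, and the default otherwise.

After a first reward of zero, this policy misses a best arm only on $\mathcal E$, and only when arm 1 was drawn. Its long-run loss is $\ell_0+\frac59\cdot\frac1{160}$. The difference is $1/360$. ∎

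## 8. What remains open

Theorem 1 is tight in $T$ and $\rho$ up to a logarithm, but I do not know the optimal dependence on $K$. For a fixed Gaussian instance with three or more arms and an a priori best default, Theorem 1 bounds the regret exponent by $2/3$ without determining it. Correlated priors are not covered.
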